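\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\St}{\mathcal{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Unique minimal surface, no CMC foliation]{Quasi-Fuchsian Manifolds with a Unique Minimal Surface and No Constant Mean Curvature Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
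\subjclass[2020]{Primary 53C42, Secondary 53C12, 57K32, 35J61}

\begin{abstract}
Thurston asked which quasi-Fuchsian manifolds are foliated by closed surfaces of constant mean curvature, and conjectured that the almost Fuchsian ones are. We show that uniqueness of the closed minimal surface does not produce such a foliation, and that the almost Fuchsian hypothesis cannot be relaxed. In every genus $g\ge2$ we construct manifolds which have exactly one closed minimal surface, with principal curvatures below $1+\eps$, and no such foliation. They can be taken $(1+\eps)$-quasiconformally conjugate to almost Fuchsian manifolds. They can instead be made to contain $2^{3g-3}$ closed surfaces of each mean curvature in $[\eps,H_*-\eps]$, where $H_*\approx0.652$ comes from the bending point of the Gauss equation. The conjecture itself is not decided here.
\end{abstract}

\maketitle
\setcounter{section}{-1}

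\section{Introduction: Geometric background}

A quasi-Fuchsian manifold is topologically a surface times a line, and it is an old problem to realize this product by surfaces of constant mean curvature (CMC). We find a new obstruction by means of the bifurcation analysis of the Gauss equation due to Uhlenbeck \cite{Uhl83} and Huang, Lucia and Tarantello \cite{HLT}. We fix a closed oriented surface $S$ of genus $g\ge2$.

A \emph{quasi-Fuchsian manifold} is a quotient $M=\HH/\Gamma$ with $\Gamma\cong\pi_1(S)$ convex cocompact in $PSL(2,\C)$. Its limit set $\Lambda$ is a quasicircle bounding two domains $\Omega^\pm$. The compact manifold $\overline M=(\HH\cup\Omega^+\cup\Omega^-)/\Gamma$ has an upper boundary $\Omega^+/\Gamma$ and a lower boundary $\Omega^-/\Gamma$. The mean curvature of the boundary of a region is half the divergence of the outward unit normal. The \emph{comparison principle} then says: if $U\subset U'$ and their boundaries touch, the mean curvature of $\partial U$ at the contact point is at least that of $\partial U'$.

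\begin{Def}
An $H$-\emph{surface} in $M$ is a closed embedded surface, possibly disconnected, which has constant mean curvature $H$ as the boundary of a region containing the lower end but not the upper one. A \emph{CMC foliation} is a homeomorphism $S\times\R\to M$ whose slices are smooth surfaces of constant mean curvature. It is \emph{monotone} if the mean curvature increases strictly from the lower end to the upper end.
\end{Def}

By comparison with the leaves, a manifold with a monotone CMC foliation has at most one $H$-surface for each $H$, and only one closed minimal surface. By the latter we always mean the image of a minimal immersion of a closed connected surface.

Let $g_\sigma$ be the hyperbolic metric of a conformal structure $\sigma$ on $S$, and $\alpha\not\equiv0$ a holomorphic quadratic differential, with pointwise norm $\|\alpha\|=|\alpha|/g_\sigma$. The forms $e^{2u}g_\sigma$ and $\mathrm{Re}(t\alpha)$ are the fundamental forms of an equivariant minimal immersion $\widetilde S\to\HH$ exactly when
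\begin{equation}\label{gauss}
\Delta u+1-e^{2u}-t^2\|\alpha\|^2e^{-2u}=0.
\end{equation}
The principal curvatures are $\pm\mu$ with $\mu=t\|\alpha\|e^{-2u}$, and the Jacobi operator is
\[
L=-e^{-2u}\Delta+2-2\mu^2 .
\]

\begin{theorem}[\cite{Uhl83}, {\cite[Theorem A]{HLT}}]\label{HLT}
There is $\tau_0>0$ such that \eqref{gauss} is solvable precisely for $0\le t\le\tau_0$. For these $t$ it has a pointwise largest solution $u_t\le0$, which is its only stable solution. The solution curve bends back at $t=\tau_0$.
\end{theorem}

The manifold $M$ is \emph{almost Fuchsian} if it contains a minimal surface homotopic to $S$ with $\mu<1$. This is then its only closed minimal surface \cite{Uhl83}. Thurston conjectured that almost Fuchsian manifolds have CMC foliations; see \cite{CMS,HLZ}. (A proof was announced in \cite{Wan08}, but these later papers treat the conjecture as open.) The basic results on the two sides are as follows.

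\begin{theorem}
\begin{enumerate}[{\bf i)}]
\item \emph{(\cite{MP11})} In every quasi-Fuchsian manifold, each end has a neighborhood which is monotonically foliated by CMC surfaces.
\item \emph{(\cite{CMS})} All manifolds in a neighborhood of the Fuchsian locus have monotone CMC foliations.
\item \emph{(\cite{HW13})} Some quasi-Fuchsian manifolds have no CMC foliation.
\end{enumerate}
\end{theorem}

Huang, Lin and Zhang \cite{HLZ} foliate a subclass of almost Fuchsian manifolds by a flow method. Guaraco, Lima and Vargas Pallete \cite{GLP} show that there is always a foliation whose leaves are minimal or have nowhere vanishing mean curvature.

Huang and Wang \cite{HW13} record Thurston's broader question of which quasi-Fuchsian manifolds have a CMC foliation, and ask whether the almost Fuchsian class is the appropriate one. As far as we know, all negative examples in the literature contain several closed minimal surfaces; see also \cite{And83,HW15}. This suggests two precise forms of the question.
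\begin{enumerate}[{\bf (Q1)}]
\item Does a quasi-Fuchsian manifold with only one closed minimal surface have a CMC foliation?
\item Can the bound $\mu<1$ in Thurston's conjecture be replaced by $\mu<1+\eps$?
\end{enumerate}
A positive answer to either would contain the conjecture. Other consequences of the almost Fuchsian condition do persist somewhat beyond it \cite{HLo,NSS}.

\section{Introduction: Main results}

We answer both questions in the negative, with the same examples.

\begin{thx}\label{A}
For every $g\ge2$ and $\eps>0$ there is a quasi-Fuchsian manifold $M$ of genus $g$ with the following properties.
\begin{enumerate}[{\bf (i)}]
\item $M$ contains exactly one closed minimal surface. It is embedded and strictly stable, and it satisfies $\mu<1+\eps$.
\item $M$ has no CMC foliation, monotone or not.
\end{enumerate}
\end{thx}

The obstruction is a bifurcation at nonzero mean curvature. To describe it, let
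\[
\KK(x)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-x\sin^2\varphi}},\qquad
\EE(x)=\int_0^{\pi/2}\sqrt{1-x\sin^2\varphi}\,d\varphi .
\]
The function $2\EE-\KK$ is strictly decreasing on $(0,1)$, is positive at $x=\frac12$, and tends to $-\infty$ at $1$. Let $x_*\in(\frac12,1)$ be its zero, and put
\begin{equation}\label{Hstar}
H_*=2x_*-1\approx0.652,\qquad m_*=\sqrt{\frac{1+H_*}{1-H_*}}\approx2.18 .
\end{equation}
The numerical values are not used in the proofs.

\begin{thx}\label{B}
The manifold in Theorem \ref{A} can be chosen to contain at least $2^{3g-3}$ distinct $H$-surfaces for every $H\in[\eps,H_*-\eps]$.
\end{thx}

A bound $\mu<1+\eps$ does not by itself say that $M$ is close to an almost Fuchsian manifold. A different choice of parameters gives this stronger conclusion.

\begin{thx}\label{C}
The manifold in Theorem \ref{A} can be chosen so that its group is conjugate, by a $(1+\eps)$-quasiconformal map of the sphere, to the group of an almost Fuchsian manifold.
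\end{thx}

The analysis of \cite{HLT} enters in two ways. First, we pinch a pants decomposition and use the largest solution of \eqref{gauss}, controlled by subsolutions, to plant a thin helicoidal minimal tube in each collar. This is Theorem \ref{D} in \S3.

Second, the bending point creates the obstruction. By Lawson's correspondence \cite{Law70}, the metric of a surface of mean curvature $H$, multiplied by $1-H^2$, again solves the Gauss equation. As $H$ grows, a thin tube of mean curvature $H$ moves along the stable branch, and it reaches the bending point at $H=H_*$. There the width of its trace at infinity vanishes to leading order. The sign of the next term depends on the twist of the tube, and it changes exactly where the minimal tube stops satisfying $\mu<1$.

\begin{rem}
Our examples are not almost Fuchsian, and we neither prove nor disprove Thurston's conjecture. Theorem \ref{C} shows that its conclusion fails on every uniform quasiconformal neighborhood of the almost Fuchsian space. We make no claim about $H\ge H_*$, nor about the topology of the surfaces in Theorem \ref{B}.
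\end{rem}

\begin{rem}
Invariant minimal and CMC surfaces in $\HH$, with their first integrals, are classical; see \cite{dCD83,Gom87,Rip89} and recently \cite{GKRB}. The number $m_*$ is the known stability threshold for catenoids and helicoids \cite{BS10,Wan19}. Short twisted geodesics were used to obstruct minimal fibrations in \cite{Has15,HW19}, and catenoid barriers against CMC foliations are credited to Thurston in \cite{Wan08}. The differentials of \S3 are Petersson series, as in \cite{Wol82}.
\end{rem}

\subsection*{Plan of the paper} Section 2 contains the explicit computations. In \S3 we analyze the Gauss equation on degenerating surfaces. Theorem \ref{A} is proved in \S4, and Theorems \ref{B} and \ref{C} in \S5.

\section{Elementary computations}

\subsection{The bending point on a strip}
We model the hyperbolic plane by
\[
\St=\{\zeta=\xi+i\eta:\ |\eta|<\pi/2\},\qquad g_\St=|d\zeta|^2/\cos^2\eta .
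\]
If $d$ is the distance to the \emph{core line} $\eta=0$, then $\|d\zeta^2\|=\cos^2\eta=\cosh^{-2}d$. For $m>0$ set
\[
G(s)=\sqrt{1+(1+m^2)\sinh^2s},\qquad W=\frac2\pi\int_0^\infty\frac{ds}{G},\qquad t(m)=mW^2 .
\]
Differentiation gives
\begin{equation}\label{G}
\Big(\frac{G'}G\Big)^2=1+\frac{m^2-1}{G^2}-\frac{m^2}{G^4},\qquad \frac{G''}G=1+\frac{m^2}{G^4}.
\end{equation}
So the complete metric $I_m=ds^2+G^2dv^2$ on $\R^2$ has curvature $-1-\mu^2$, with $\mu=m/G^2$. The coordinate $\zeta=W^{-1}(v+i\int_0^sds/G)$ identifies $\R^2$ with $\St$, and $I_m=e^{2u_m}g_\St$ with $e^{u_m}=WG\cos\eta$. Hence $u_m$ depends only on $d$, and it solves
\begin{equation}\label{strip}
\Delta u+1-e^{2u}-t(m)^2(\cosh d)^{-4}e^{-2u}=0 .
\end{equation}

\begin{lem}\label{bend}
\begin{enumerate}[{\bf i)}]
\item $u_m\le0$, and $u_m$ tends to $0$ with all derivatives as $d\to\infty$.
\item $t(m)$ is strictly increasing for $m<m_*$ and strictly decreasing for $m>m_*$.
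\item If $m^2\le2$, then $\psi=\frac14+\frac1G$ satisfies $L\psi\ge\frac12$, and $u_m$ is the largest bounded solution of \eqref{strip}.
\end{enumerate}
\end{lem}

\begin{proof}
As $|s|\to\infty$ we have $W\cos\eta\sim\int_{|s|}^\infty ds/G\sim1/G$, so $u_m\to0$. Elliptic estimates and the maximum principle give i).

Put $x=m^2/(1+m^2)$. The substitution $\tanh s=\cos\varphi$ gives $W=\frac2\pi\sqrt{1-x}\,\KK(x)$, so $t=\frac4{\pi^2}\sqrt{x(1-x)}\,\KK(x)^2$. From $2x(1-x)\KK'=\EE-(1-x)\KK$ we get
\[
\frac{d\log t}{dx}=\frac{2\EE-\KK}{2x(1-x)\KK},
\]
which proves ii).

By \eqref{G}, $L(1/G)=\big(2-(m^2-1)G^{-2}\big)/G\ge1/G$. Therefore
\[
L\psi\ge\frac1G+\frac12-\frac{m^2}{2G^4}\ge\frac12 .
\]
Let $u$ be a bounded solution of \eqref{strip}. Convexity of $e^{\pm2u}$ gives $L(u-u_m)\le0$. Suppose that $c=\sup\,(u-u_m)/\psi>0$. Then $u-u_m-c\psi$ has supremum $0$ and satisfies $L(u-u_m-c\psi)\le-c/2$. Since $I_m$ is complete with bounded curvature, this contradicts the Omori--Yau maximum principle.
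\end{proof}

\subsection{Helicoidal surfaces}
Write the metric of $\HH$ as $dr^2+\sinh^2r\,d\phi^2+\cosh^2r\,dz^2$. The axis $r=0$ joins $0$ to $\infty$, and $(r,\phi,z)\to e^{z+i\phi}\in\C^*$ as $r\to\infty$. The \emph{screw group of slope} $k>0$ consists of the maps $T^k_v(r,\phi,z)=(r,\phi+kv,z+v)$. They act on $\C^*$ as multiplication by $e^{(1+ik)v}$, and preserve the angle $\theta=\phi-kz$, which we represent in $[-\pi,\pi]$. The orbit space of $\HH\cup\C^*$ is a closed disc $Q$ with polar coordinates $(r,\theta)$, $0\le r\le\infty$. We identify subsets of $Q$ with their preimages. Set
\[
y=\cosh2r,\qquad \kappa=\frac{k^2-1}{k^2+1},\qquad V^2=\cosh^2r+k^2\sinh^2r=\frac{1+k^2}2(y-\kappa).
\]
The hyperbolic metric becomes
\begin{equation}\label{metric}
dr^2+\Big(\frac{\sinh2r}{2V}\Big)^2d\theta^2+V^2\Big(dz+\frac{k\sinh^2r}{V^2}\,d\theta\Big)^2 ,
\end{equation}
and the first two terms are the quotient metric.

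For $a>0$ and $|H|<1$, define $\omega(r)$ and $\vartheta_{a,H}(r)$ for $r\ge a$ by
\begin{gather}
\sinh2r\,\sin\omega=C-Hy,\qquad C=\sinh2a+H\cosh2a,\label{first}\\
\vartheta_{a,H}(r)=\int_a^r\frac{2V\tan\omega}{\sinh2r}\,dr .\label{profile}
\end{gather}
Here $\omega(a)=\pi/2$. For $r>a$ we have $|\omega|<\pi/2$, because $\cosh2r-\cosh2a<\sinh2r-\sinh2a$.

Consider the unit normal to the level sets of $\theta-\vartheta_{a,H}(r)$ pointing towards increasing $\theta$. Its components depend only on $r$, and its radial component is $-\sin\omega$. Its divergence is therefore $-(\sinh2r\sin\omega)'/\sinh2r=2H$. Thus the curve $\theta=\pm\vartheta_{a,H}(r)$ generates a surface of mean curvature $H$. Let $s$ be signed arclength on this curve and $h=\sqrt{1-H^2}$. Then $y'^2=4(y^2-1-(C-Hy)^2)$, whence
\begin{equation}\label{param}
y(s)=\frac{\sqrt{C^2+h^2}\,\cosh2hs-CH}{h^2},\qquad \theta'(s)=\frac{2V(C-Hy)}{y^2-1}.
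\end{equation}
In particular the two halves join smoothly at $s=0$. We call
\[
\beta_k(a,H)=\vartheta_{a,H}(\infty)=\int_0^\infty\theta'(s)\,ds
\]
the \emph{aperture}. For $a<0$ we put $\beta_k(a,H)=\pi-\beta_k(-a,-H)$, and we put $\beta_k(0,0)=\pi/2$. For $a\ne0$ the aperture is continuous in $(k,a,H)$ by \eqref{param}, and strictly decreasing in $H$ by \eqref{first} and \eqref{profile}.

\begin{lem}\label{minimal}
There are $k_*\ge2$ and $a_*>0$ with $\beta_{k_*}(a_*,0)=\pi$ such that the following holds for $0<k<k_*$. The function $\beta_k(\cdot,0):\R\to(0,\pi)$ is continuous, is bounded away from zero on $(-\infty,1]$, and decreases strictly to $0$ on $[1,\infty)$. It depends continuously on $k$ in the uniform norm.
\end{lem}

\begin{proof}
For $H=0$ and $a>0$, take $\omega$ as the variable in \eqref{profile}:
\begin{equation}\label{zero}
\vartheta_{a,0}(r)=\int_{\omega(r)}^{\pi/2}\frac Vy\,d\omega,\qquad y^2=1+\frac{\sinh^22a}{\sin^2\omega},\qquad \omega(\infty)=0 .
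\end{equation}
As a function of $y$, the ratio $V/y$ is at most $\max(1,k)y^{-1/2}$, equals $1$ at $y=1$, and decreases strictly for $y\ge2$. So $\beta_k(a,0)$ tends to $\pi/2$ as $a\to0$ and decreases strictly to $0$ for $a\ge1$.

Replacing $k$ by $k'>k$ multiplies $V$ by a factor in $[1,k'/k]$. This gives the uniform continuity in $k$, and shows that $B(k)=\sup_{a>0}\beta_k(a,0)$ is continuous. Also $B(k)\le\max(1,k)\pi/2$, and $B(k)\to\infty$ as $k\to\infty$ because $V\ge k\sinh r$. Let $k_*$ be the least $k$ with $B(k)=\pi$. This supremum is attained, in view of the limits at $a=0$ and $a=\infty$. For $k<k_*$ and $a\le0$ we have $\beta_k(a,0)\ge\pi-B(k)>0$.
\end{proof}

Suppose now that $0<k<k_*$, $0\le H<1$ and $\beta_k(a,H)>0$. Define
\[
E_k(a,H)=\begin{cases}
\{r\ge a,\ |\theta|\le\vartheta_{a,H}(r)\},& a>0,\\[2pt]
Q\setminus\{r>|a|,\ |\theta|>\pi-\vartheta_{|a|,-H}(r)\},& a<0 .
\end{cases}
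\]
In both cases the function $\vartheta$ lies in $(0,\pi)$ for $r>|a|$. Indeed, in the first case it increases, then possibly decreases to a positive limit, and it is at most $\vartheta_{a,0}$. In the second case it increases to $\pi-\beta_k(a,H)$. So $E_k(a,H)$ is a closed region whose boundary $\partial E_k(a,H)$ in $\HH$ is a connected embedded surface of mean curvature $H$. Its trace at infinity is the spiral sector $|\theta|\le\beta_k(a,H)$. We also let $E_k(0,0)=\{|\theta|\le\pi/2\}$, which is bounded by a minimal helicoid.

The sets $E_k(a,0)\subset Q$ and the closures of their complements vary continuously with $(k,a)$ in the Hausdorff metric. For $a\neq0$ this follows from \eqref{param}. At $a=0$ it follows from \eqref{zero}, which shows that $\vartheta_{a,0}\to\pi/2$ uniformly on $r\ge r_0$ for each $r_0>0$. As $a\to+\infty$ the set $E_k(a,0)$ shrinks to the point $(\infty,0)$. As $a\to-\infty$ its complement shrinks to $(\infty,\pi)$.

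The next expansion is the source of the obstruction.

\begin{lem}\label{expansion}
Fix $k>0$ and $H\in[0,1)$, and let $x=(1+H)/2$. As $a\to+\infty$,
\begin{equation}\label{exp}
\beta_k(a,H)=\sqrt{\frac{2(1+k^2)}C}\Big(J_0(H)-\frac{\kappa}{2C}J_1(H)+O(C^{-2})\Big),
\end{equation}
where $J_0(H)=(2\EE(x)-\KK(x))/\sqrt2$ and $J_1(H)>HJ_0(H)$.
\end{lem}

\begin{proof}
Let $Y=(\cosh2hs-H)/h^2\ge\frac12$. By \eqref{param}, $y=CY(1+O(C^{-2}))$ uniformly in $s$, and hence
\[
\theta'(s)=\sqrt{\frac{2(1+k^2)}{CY}}\,\Big[\Big(\frac1Y-H\Big)\Big(1-\frac\kappa{2CY}\Big)+O(C^{-2})\Big].
\]
As $Y^{-1/2}$ is integrable, \eqref{exp} holds with $J_i=\int_0^\infty(Y^{-1}-H)Y^{-i-1/2}\,ds$. Moreover
\[
J_1-HJ_0=\int_0^\infty(Y^{-1}-H)^2\,Y^{-1/2}\,ds>0 .
\]
Finally, $Y'^2=4(Y^2-(1-HY)^2)$. The substitution $Y^{-1}=2x\cos^2\varphi$ therefore gives
\[
Y^{-1}-H=1-2x\sin^2\varphi,\qquad Y^{-1/2}ds=\frac{d\varphi}{\sqrt{2(1-x\sin^2\varphi)}},
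\]
and the formula for $J_0$ follows.
\end{proof}

\begin{rem}
As $a\to\infty$, the induced metric multiplied by $h^2$ tends to $I_m$ with $m^2=(1+H)/(1-H)$, because $Y(s)/Y(0)=1+\frac2{1-H}\sinh^2hs$. So $x$ is the same parameter in Lemmas \ref{bend} and \ref{expansion}, and $J_0$ vanishes exactly at the bending point.
\end{rem}

\begin{Def}
A triple $(k,H_-,H_+)$ with $1<k<k_*$ and $0<H_-<H_+<H_*$ is \emph{admissible} if $\beta_k(a_-,H_-)<0$ for some $a_-\ne0$.
\end{Def}

\begin{pro}\label{barriers}
\begin{enumerate}[{\bf i)}]
\item Every $k\in(1,k_*)$ belongs to an admissible triple.
\item Every pair $0<H_-<H_+<H_*$ belongs to an admissible triple.
\item Given an admissible triple, for every sufficiently small $b>0$ there are $a_+>|a_-|$ and $H_0\in(0,H_-)$ with
\begin{equation}\label{order}
0<\beta_k(a_-,H_0)<b<\beta_k(a_+,H_+).
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
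If $k>1$ then $\kappa>0$. Since $J_0(H_*)=0<J_1(H_*)$, we have $\beta_k(a_-,H_*)<0$ for some large $a_-$. This persists for $H_-$ slightly below $H_*$, which proves i).

For ii), note that $\beta_{k_*}(-a_*,H_-)<\beta_{k_*}(-a_*,0)=0$. This persists for $k$ slightly below $k_*$.

For iii), we have $J_0(H_+)>0$, so we may fix $a_+>|a_-|$ with $\beta_k(a_+,H_+)>0$. Let $b$ be smaller than this aperture. Since $\beta_k(a_-,0)>0>\beta_k(a_-,H_-)$, the intermediate value theorem gives $H_0$.
\end{proof}

\subsection{The model minimal surface}

\begin{lem}\label{model}
Let $0<k<k_*$, $a>0$ and $b=\beta_k(a,0)$. The minimal surface $\partial E_k(a,0)$ has a conformal parametrization $F:\St\to\HH$ with the following properties.
\begin{enumerate}[{\bf i)}]
\item Its fundamental forms are $I_m$ and $\mathrm{Re}(\lambda\,d\zeta^2)$, where $\lambda$ is constant, $|\lambda|=t(m)$, and
\begin{equation}\label{m}
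m^2=\frac{\cosh2a+\kappa}{\cosh2a-\kappa}.
\end{equation}
\item $F(\zeta+\xi)=T^k_{c\xi}F(\zeta)$ for all real $\xi$, with a constant $c>0$.
\item $F$ is a quasi-isometric embedding. Its boundary values are
\begin{equation}\label{bdry}
F(\xi\pm i\pi/2)=\exp(P\xi\pm R),\qquad P=(1+ik)c,\quad R=ib-(1+ik)z_0,
\end{equation}
with $z_0$ real.
\item As $a\to\infty$, the numbers $\sqrt C\,c$, $\sqrt C\,b$ and $\sqrt C\,z_0$ have positive limits which depend continuously on $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{metric}, the induced metric in the coordinates $(s,z)$ is
\[
ds^2+V^2(dz+j\,ds)^2,\qquad j=k\tanh r\sin\omega/V .
\]
By \eqref{param}, $y=\cosh2a\cosh2s$. So $V=V_0G$, where $V_0$ is the value at $s=0$ and $m$ is given by \eqref{m}. In the coordinate $v=V_0(z+\int_0^sj)$ the metric is $I_m$. The Gauss equation shows that the Hopf differential has constant modulus $t(m)$ in the coordinate $\zeta$. Being holomorphic, it is constant. This gives i), ii) and \eqref{bdry}, with $c=W/V_0$ and $z_0=\int_0^\infty j\,ds$.

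Since $V$ is comparable to $\cosh s$ and $|Vj|\le k$, the induced metric is bi-Lipschitz to $ds^2+\cosh^2s\,dz^2$. This is the metric of the geodesic plane $(s,z)\mapsto(|s|,\pm\frac\pi2,z)$, where $\pm$ is the sign of $s$. Choose a circle diffeomorphism $\varsigma$ with $\varsigma(\pm\frac\pi2)=\pm b$. The map $(r,\phi,z)\mapsto(r,\varsigma(\phi)+kz,z)$ is bi-Lipschitz on $\HH$, and it carries that plane to $(|s|,\pm b+kz,z)$. This point is at bounded distance from the point $(r(s),\theta(s)+kz,z)$ of our surface, because $r(s)-|s|$ and $(\theta(s)\mp b)\sinh r(s)$ are bounded by \eqref{param}. This proves iii).

For iv), let $N=\sqrt{2/(1+k^2)}$. As $a\to\infty$ we have $m\to1$, $\sin\omega\to1/\cosh2s$ and $\sqrt C/V\to N(\cosh2s)^{-1/2}$. By dominated convergence and \eqref{exp}, the three limits are $NW|_{m=1}$, $2J_0(0)/N$ and $kNJ_0(0)$.
\end{proof}

By \eqref{m}, $m<1$ exactly when $k<1$, and $m\to1$ as $a\to\infty$.

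\section{Degeneration analysis}

\subsection{The data}
Fix $k$ and $a$ as in Lemma \ref{model}, with $m<\min(\sqrt2,m_*)$. Choose hyperbolic surfaces $(S,\sigma_n)=\St/\Pi_n$ on which the $3g-3$ geodesics of a pants decomposition all have length $l_n\to0$. A \emph{lift} will mean a lift to $\St$ of one of these geodesics, and $d_n$ is the distance to the union of the lifts. By the collar lemma, distinct lifts are at distance at least $2w_n$, with $w_n\to\infty$.

For a lift $\gamma$, let $q_\gamma$ be the image of $d\zeta^2$ under any orientation-preserving isometry taking the core line to $\gamma$. Set $\Theta_n=\sum_\gamma q_\gamma$. If $\gamma(p)$ is a lift nearest to $p$, then
\begin{equation}\label{petersson}
\|\Theta_n-q_{\gamma(p)}\|(p)\le\sum_{\gamma\ne\gamma(p)}\cosh^{-2}\dist(p,\gamma)=O(e^{-w_n}).
\end{equation}
Indeed, the projections of $p$ to the other lifts are at distance at least $w_n$ from $p$, and the unit balls around them are disjoint. So the sum is at most a constant times $\int_{w_n-1}^\infty e^{-2\varrho}\sinh\varrho\,d\varrho$. The same estimate bounds the tails of the series. Hence $\Theta_n$ is a holomorphic quadratic differential on $(S,\sigma_n)$. We study \eqref{gauss} with $t=1$ and $\alpha=\lambda\Theta_n$.

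\subsection{The two limits}
We say that maps $\St\to\HH$ converge \emph{strongly} if they converge smoothly on compact sets, and uniformly as maps between the visual compactifications. All isometries below preserve orientation.

\begin{thx}\label{D}
For large $n$ this Gauss equation is solvable. Let $F_n:\St\to\HH$ be the equivariant minimal immersion given by its largest solution, with holonomy $\rho_n$.
\begin{enumerate}[{\bf (i)}]
\item The $F_n$ are injective and uniformly quasi-isometric, and $M_n=\HH/\rho_n(\Pi_n)$ is quasi-Fuchsian. The resulting minimal surface $\Sigma_n\subset M_n$ has a tubular neighborhood of width independent of $n$, and $\max_{\Sigma_n}\mu\to m$.
\item Let $\iota_n$ be isometries of $\St$. In each of the following cases there are isometries $A_n$ of $\HH$ such that $A_n^{-1}F_n\iota_n$ converges strongly.
\begin{enumerate}[{\bf (a)}]
\item \emph{(Tube)} If $\iota_n$ takes the core line to a lift, the limit is $F$.
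\item \emph{(Plane)} If $d_n(\iota_n(0))\to\infty$, the limit is an isometry onto a geodesic plane.
\end{enumerate}
\item In case \emph{(a)} one can choose $A_n$ so that $A_n^{-1}\rho_nA_n$ maps a generator of the stabilizer of the lift to an element $T_n$ of a screw group of slope $k_n\to k$.\item In these \emph{adapted coordinates}, with $\theta$ defined by $k_n$, for every $\delta>0$ and all large $n$,
\begin{equation}\label{sectors}
\{r=\infty,\ |\theta|\le b-\delta\}\subset\Omega_n^-,\qquad \{r=\infty,\ |\theta|\ge b+\delta\}\subset\Omega_n^+ .
\end{equation}
The labelling of $\Omega_n^\pm$ does not depend on the lift.
\end{enumerate}
\end{thx}

Any sequence $p_n\in\St$ has a subsequence along which $d_n(p_n)$ is bounded or tends to infinity. So we can always choose $\iota_n$ as in (a) or (b) with $\iota_n^{-1}(p_n)$ bounded. We call this \emph{recentering} at $p_n$.

\begin{proof}
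\emph{Step 1: subsolutions.} Fix $m'\in(m,m_*)$. By Lemma \ref{bend}, $\delta=\log(t(m')/t(m))$ is positive. Let $\chi_n$ be a cutoff function of $d_n$ with uniformly bounded derivatives, equal to $1$ for $d_n\le w_n-2$ and to $0$ for $d_n\ge w_n-1$. Put
\[
\underline u=\chi_n\,u_{m'}(d_n)-\delta<0 .
\]
Where $d_n\le w_n-2$, the left side of \eqref{gauss} at $\underline u$ equals
\[
e^{2u_{m'}}(1-e^{-2\delta})+t(m')^2e^{-2u_{m'}}\big((\cosh d_n)^{-4}-\|\Theta_n\|^2\big).
\]
Elsewhere it equals $1-e^{-2\delta}+o(1)$. By \eqref{petersson}, $\underline u$ is a subsolution for large $n$. Since $0$ is a supersolution, there is a solution between them. By Theorem \ref{HLT} the largest solution $u_n$ exists, and
\begin{equation}\label{squeeze}
\chi_n\,u_{m'}(d_n)-\delta\le u_n\le0 .
\end{equation}

\emph{Step 2: local limits.} By \eqref{squeeze} and elliptic estimates, $u_n\circ\iota_n$ has locally smooth subsequential limits $u$. In case (a), $\iota_n^*\Theta_n\to d\zeta^2$, so $u$ is a bounded solution of \eqref{strip}. Letting $m'\searrow m$ in \eqref{squeeze} gives $u\ge u_m$, and Lemma \ref{bend} iii) gives $u=u_m$. In case (b), $\iota_n^*\Theta_n\to0$ and $-\delta\le u\le0$ with $\delta$ arbitrarily small, so $u=0$. After normalizing frames at one point, we obtain the smooth local convergence in (ii). Recentering at maximum points of $\mu$, together with case (a), gives $\max\mu\to m$.

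\emph{Step 3: global geometry.} Both limits are quasi-isometric embeddings. By recentering, there are fixed constants such that, for every $R_0$ and all large $n$, the map $F_n$ is quasi-isometric with these constants on every ball of radius $R_0$. In $\HH$, a path which is quasi-geodesic on all intervals of a sufficiently large length is a global quasi-geodesic, with controlled constants \cite[Chapter 3, Th\'eor\`eme 1.4]{CDP90}. So the $F_n$ are uniformly quasi-isometric for large $n$.

It follows that $\rho_n$ is faithful and convex cocompact, and that $F_n$ maps $\partial\St$ homeomorphically onto the limit set $\Lambda_n$. Uniform quasi-isometries distort Gromov products by controlled amounts. Thus the maps in (ii) are equicontinuous at the boundary, and the convergence is strong.

Suppose that normal segments of lengths tending to $0$, based at points $p_n\ne p_n'$, meet. Then $\dist(p_n,p_n')$ is bounded. Recenter at $p_n$. Since the limit is injective, $\dist(p_n,p_n')\to0$. This is impossible, because the normal exponential maps converge smoothly to a local diffeomorphism near the zero section. This completes (i) and (ii).

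\emph{Step 4: spirals.} In case (a), omit $A_n$ and $\iota_n$ from the notation, and let $T_n$ be the holonomy of $\zeta\mapsto\zeta+l_n$. Its fixed points tend to $0$ and $\infty$ by strong convergence. After changing $A_n$ by isometries tending to the identity, $T_n$ is multiplication by some $e^{\ell_n}$.

Equivariance and Lemma \ref{model} ii) show that $T_n^{i_n}\to T^k_{c\xi}$ whenever $i_nl_n\to\xi$. In particular we may take $\ell_n\to0$. Following the logarithm along the powers with $0\le i_nl_n\le1$, we find $\ell_n/l_n\to(1+ik)c$. This proves (iii), with $k_n=\mathrm{Im}\,\ell_n/\mathrm{Re}\,\ell_n$.

By strong convergence and \eqref{bdry}, for large $n$ we have $||\theta|-b|<\delta$ on the part of $\Lambda_n$ in the annulus $1\le|w|\le2$. By $T_n$-invariance this holds on all of $\Lambda_n\cap\C^*$. The two sectors in \eqref{sectors} are thus disjoint from $\Lambda_n$. They lie on opposite sides of it, since winding numbers are stable under uniform convergence. For the same reason, the first sector lies to the left of $F_n(\partial\St)$ if and only if $\{|\theta|<b\}$ lies to the left of $F(\partial\St)$. This does not depend on the lift, and (iv) follows.
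\end{proof}

\section{Proof of Theorem \ref{A}}

Fix an admissible triple $(k,H_-,H_+)$. Choose $a>1$ so large that:
\begin{itemize}
\item $m<\min(1+\eps,\sqrt2,m_*)$;
\item $b=\beta_k(a,0)$ is small enough for Proposition \ref{barriers} iii);
\item $b<\inf_{a'\le1}\beta_k(a',0)$.
\end{itemize}
We show that the manifold $M_n$ of Theorem \ref{D} has the required properties for large $n$. We already know that $\Sigma_n$ is embedded with $\mu<1+\eps$.

\subsection{Uniqueness of the minimal surface}

\begin{lem}\label{trap}
Let $Z_n\subset\HH$ be the preimage of any closed minimal surface in $M_n$. Then $\sup_{p\in Z_n}\dist(p,F_n(\St))\to0$.
\end{lem}

\begin{proof}
The closed set $Z_n$ lies in the convex hull of $\Lambda_n$. We first claim that in adapted coordinates, for each $\delta'>0$ and all large $n$,
\begin{equation}\label{between}
Z_n\subset E_{k_n}(a-\delta',0)\setminus E_{k_n}(a+\delta',0).
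\end{equation}
By Lemma \ref{minimal} and the choice of $a$, there is $\delta>0$ such that for large $n$
\[
\beta_{k_n}(a',0)<b-\delta\ \text{ if } a'\ge a+\delta',\qquad
\beta_{k_n}(a',0)>b+\delta\ \text{ if } a'\le a-\delta' .
\]
The set $Z_n\cup(\Lambda_n\cap\C^*)$ is compact modulo $T_n$, so its image $\widehat Z$ in $Q$ is compact. By \eqref{sectors}, its points at infinity satisfy $||\theta|-b|<\delta$.

For very large $a'$, the set $E_{k_n}(a',0)$ misses $\widehat Z$. Suppose that it meets $\widehat Z$ for some $a'\ge a+\delta'$, and take the largest such $a'$. By continuity, $Z_n$ avoids the interior of $E_{k_n}(a',0)$, and it touches the boundary at a point of $\HH$. The strong maximum principle gives $\partial E_{k_n}(a',0)\subset Z_n$, which contradicts the position of $\widehat Z$ at infinity. The same argument for the complements, starting from $a'=-\infty$, completes the proof of \eqref{between}.

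Now let $p_n\in Z_n$. Since the $F_n$ are uniformly quasi-isometric, the convex hull of $\Lambda_n$ lies in a uniformly bounded neighborhood of $F_n(\St)$. Recenter at a point whose image is at bounded distance from $p_n$, and assume that $p_n$ converges to $p$. In the plane case, $\Lambda_n$ tends to a round circle, so $p$ lies on the limit plane. In the tube case, \eqref{between} with $\delta'\to0$ gives $p\in\partial E_k(a,0)=F(\St)$. In both cases $\dist(p_n,F_n(\St))\to0$.
\end{proof}

\begin{pro}\label{unique}
For large $n$, $\Sigma_n$ is strictly stable and is the only closed minimal surface in $M_n$.
\end{pro}

\begin{proof}
Regard $G$ as a function of $d$, and put $\psi_n=\frac14+\chi_n/G(d_n)$. After recentering, $\psi_n$ converges smoothly to $\psi$ or to $\frac14$. In both limits the Jacobi operator gives at least $\frac12$, by Lemma \ref{bend}. So $L\psi_n\ge\frac13$ on $\Sigma_n$ for large $n$, and $\Sigma_n$ is strictly stable.

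The normal graph of $\varrho\psi_n$ has mean curvature $\frac\varrho2L\psi_n+O(\varrho^2)$, uniformly in $n$. By Theorem \ref{D}(i) there is $\varrho_0>0$, independent of $n$, such that the graphs with $|\varrho|\le\varrho_0$ foliate a neighborhood of $\Sigma_n$, and each region $\{|\varrho|\le\varrho_1\}$ with $0<\varrho_1\le\varrho_0$ has boundary of positive mean curvature. By Lemma \ref{trap}, for large $n$ every closed minimal surface lies in this neighborhood. Comparison at a maximum point of $|\varrho|$ shows that it lies in $\Sigma_n$.
\end{proof}

\subsection{Nonexistence of a foliation}
For the $i$-th pants curve, fix a lift and adapted coordinates. With $a_\pm$ and $H_0$ from Proposition \ref{barriers}, set
\[
E^+=E_{k_n}(a_+,H_+),\qquad E^-=E_{k_n}(a_-,H_0).
\]
By \eqref{order} and \eqref{sectors}, for large $n$ these regions are defined, the trace of $E^-$ at infinity lies in $\Omega_n^-$, and that of $\overline{Q\setminus E^+}$ lies in $\Omega_n^+$. Let $O_i^-$ and $O_i^+$ be the images of $E^-$ and $\overline{Q\setminus E^+}$ in $\overline M_n$. They are compact, because $\langle T_n\rangle$ acts cocompactly on $\HH\cup\C^*$. The set $O_i^-$ misses the upper boundary, and $O_i^+$ misses the lower one.

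The region $E^+$ lies in $\{r\ge a_+\}$, while $E^-$ contains points with $r=|a_-|<a_+$. Therefore
\begin{equation}\label{overlap}
O_i^+\cap O_i^-\cap M_n\ne\emptyset .
\end{equation}

\begin{pro}\label{nofol}
For large $n$, $M_n$ has no CMC foliation.
\end{pro}

\begin{proof}
The plane case of Theorem \ref{D} occurs, at points with $d_n=w_n$. So for large $n$ there are closed round discs $D^\pm\subset\Omega_n^\pm$ whose boundary circles span planes $P^\pm$ with
\begin{equation}\label{close}
\dist(P^-,P^+)<\artanh H_+-\artanh H_- .
\end{equation}

Suppose that $M_n$ has a CMC foliation. The leaf parameter extends to a continuous function $f:\overline M_n\to[-\infty,+\infty]$, which we may take equal to $\pm\infty$ on the upper and lower boundaries. We write $f$ also for its lift. Let $H(\tau)$ be the mean curvature of the boundary of $\{f\le\tau\}$. The numbers
\[
\tau_1=\min_{O_1^+}f,\qquad \tau_2=\max_{O_1^-}f
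\]
are finite, and $\tau_1\le\tau_2$ by \eqref{overlap}. In $\HH$ we have $\{f\le\tau_1\}\subset E^+$ and $E^-\subset\{f\le\tau_2\}$, with touching boundaries in both cases. Hence
\begin{equation}\label{wrong}
H(\tau_1)\ge H_+,\qquad H(\tau_2)\le H_0<H_- .
\end{equation}
This already excludes monotone foliations.

Let $\varrho^\pm$ be the signed distances from $P^\pm$, both increasing from $D^-$ towards $D^+$. The boundary of $\{\varrho^\pm\le\varrho\}$ has mean curvature $\tanh\varrho$. The set $\{f\ge\tau_1\}$ accumulates at infinity only on $\overline{\Omega_n^+}$, where $\varrho^-\to+\infty$. So $\varrho^-$ attains its minimum over this set, necessarily on the leaf $f=\tau_1$. Comparison at that point and \eqref{wrong} give the first of the inequalities
\[
\tanh\varrho^-\ge H_+\ \text{ on }\{f\ge\tau_1\},\qquad \tanh\varrho^+\le H_-\ \text{ on }\{f\le\tau_2\}.
\]
The second follows in the same way from a maximum of $\varrho^+$.

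The common perpendicular of $P^-$ and $P^+$ runs from $\Omega_n^-$ to $\Omega_n^+$, so it contains a point with $f=\tau_1$. Both inequalities hold at this point, and $\varrho^--\varrho^+=\dist(P^-,P^+)$ there. This contradicts \eqref{close}.
\end{proof}

Admissible triples exist by Proposition \ref{barriers}. So Propositions \ref{unique} and \ref{nofol} prove Theorem \ref{A}. \qed

\section{Degeneration analysis: proofs of Theorems \ref{B} and \ref{C}}

\subsection{Slopes close to $k_*$: many $H$-surfaces}
We may assume that $\eps\le H_*/2$. By Proposition \ref{barriers} ii), we can carry out \S4 with $H_-<\eps$ and $H_+>H_*-\eps$. We first show that the barriers of different curves do not interfere.

\begin{lem}\label{disjoint}
For large $n$ we have $O_i^+\cap O_j^-=\emptyset$ whenever $i\ne j$.
\end{lem}

\begin{proof}
Work in the adapted coordinates of the $i$-th curve. If the claim fails along a subsequence, there are $\Pi_n$-translates $(\iota_n,A_n)$ of the adapted coordinates of the $j$-th curve such that $A_nE^-$ meets $\overline{Q\setminus E^+}$. Here each region is formed with the slope of its own curve.

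The core line and its image under $\iota_n$ are at distance at least $2w_n$. Their stabilizers preserve the respective regions. Acting by them, we may assume that the feet of the common perpendicular lie within $l_n$ of $0$ and of $\iota_n(0)$. Along a subsequence, each of $\iota_n(0)$ and $\iota_n^{-1}(0)$ then tends to one of the points $\pm i\pi/2$.

Both $F_n$ and $A_n^{-1}F_n\iota_n$ converge strongly to $F$. Hence $A_nF(0)\to q$ and $A_n^{-1}F(0)\to q'$, with $q,q'\in\{F(\pm i\pi/2)\}$. It follows that $A_n\to q$ locally uniformly on $\overline{\HH}\setminus\{q'\}$. Both points lie in $\C^*$ and have $|\theta|=b$. By \eqref{order}, for large $n$ a fixed neighborhood of $q'$ misses $E^-$, and a fixed neighborhood of $q$ lies in $E^+$. So $A_nE^-$ lies in the interior of $E^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix a large $n$ and $H\in(H_-,H_+)$. By \cite{MP11}, there are disjoint closed collars $N^\pm$ of the two boundaries of $\overline M_n$, such that $N^\pm$ misses every $O_i^\mp$, and its inner boundary has upward mean curvature as close to $\pm1$ as we wish. For $I\subset\{1,\dots,3g-3\}$ put
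\[
O^+=N^+\cup\bigcup_{i\in I}O_i^+,\qquad O^-=N^-\cup\bigcup_{j\notin I}O_j^- .
\]
These compact sets are disjoint by Lemma \ref{disjoint}. So the functional
\[
\Per(U)-2H\,\mathrm{Vol}(U\setminus N^-)
\]
has a minimizer $U_I$ among sets of finite perimeter in $M_n$ which contain $O^-$ and avoid $O^+$, up to null sets.

We claim that $U_I$ is null near each point $p\in O^+\cap M_n$. This is clear at interior points. Otherwise, in a small embedded ball around $p$ which misses $O^-$, we have $U_I\subset\{\varrho\le0\}$. Here $\varrho$ is the signed distance to a smooth surface through $p$ of mean curvature greater than $H$. Add to $\varrho$ a $C^2$-small nonnegative bump, supported in the ball and positive at $p$, to obtain $\tilde\varrho$. If the ball and the bump are small, $X=\nabla\tilde\varrho/|\nabla\tilde\varrho|$ satisfies $\dv X>2H$. Let $U'$ be the part of $U_I$ in the ball where $\tilde\varrho>0$. The divergence theorem gives
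\[
\Per(U_I\setminus U')\le\Per(U_I)-\int_{U'}\dv X .
\]
By minimality $U'$ is null, as claimed. The same argument for the complement shows that $U_I$ has full measure near $O^-$, since the lower barriers have mean curvature less than $H$.

Thus the boundary of $U_I$ stays away from the obstacles. By interior regularity for perimeter minimizers in dimension three (see \cite{Mag12}), it is a smooth embedded $H$-surface. By \eqref{overlap}, different sets $I$ give different regions $U_I$, and hence different $H$-surfaces.
\end{proof}

\subsection{Slopes close to $1$: almost Fuchsian neighbors}
Take $k>1$ close to $1$. By Proposition \ref{barriers} i), \S4 applies for all large $a$. We repeat the construction of \S3 with slope $k'=1/k$, the same $a$ and the same surfaces $\sigma_n$, and mark the resulting objects with a prime. By \eqref{m}, the maximal principal curvature of $\Sigma_n'$ tends to $1/m<1$. So $M_n'$ is almost Fuchsian for large $n$.

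\begin{lem}\label{qc}
Let $K>1$. If $k$ is close enough to $1$ and $a$ is then large enough, there is a $K$-quasiconformal map $\Phi$ of the sphere with $\Phi\circ F=F'$ on $\partial\St$.
\end{lem}

\begin{proof}
We use the logarithmic coordinate in $\C/2\pi i\mathbb Z$ and the constants in \eqref{bdry}. For $\xi\in\R$ and $|s|\le1$, define
\begin{align*}
\Phi(P\xi+Rs)&=P'\xi+R's,\\
\Phi\big(i\pi+P\xi+(i\pi-R)s\big)&=i\pi+P'\xi+(i\pi-R')s .
\end{align*}
The two strips tile the cylinder, and the formulas agree on their edges. So $\Phi$ is a piecewise affine homeomorphism with $\Phi\circ F=F'$.

By Lemma \ref{model} iv), $\sqrt CP$ and $\sqrt CR$ have limits $P_k$ and $R_k$ as $a\to\infty$. These depend continuously on $k$ and are linearly independent over $\R$, and $\mathrm{Re}\,P_k>0$. The two linear parts of $\Phi$ therefore converge to the real-linear maps
\[
(P_k,R_k)\mapsto(P_{k'},R_{k'}),\qquad (P_k,i)\mapsto(P_{k'},i).
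\]
Both tend to the identity as $k\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the Douady--Earle extension \cite{DE86} of orientation-preserving circle homeomorphisms to diffeomorphisms of the disc. It commutes with M\"obius transformations of the disc, and it turns uniform convergence into smooth local convergence. If the circle map has some $K$-quasiconformal extension, this one is $K^*$-quasiconformal, where $K^*\to1$ as $K\to1$. Choose $K$ with $K^*<1+\eps$, and then $k$ and $a$ as in Lemma \ref{qc} and \S4.

The map $F_n'\circ F_n^{-1}:\Lambda_n\to\Lambda_n'$ conjugates $\rho_n$ to $\rho_n'$. Extend it to the left and right sides of $\Lambda_n$ by means of Riemann maps and the Douady--Earle extension. This gives an equivariant homeomorphism $\Phi_n$ of the sphere. By cocompactness, its dilatation attains a maximum at some point $q_n\notin\Lambda_n$.

Let $\mathcal R_n$ be a Riemann map onto the side containing $q_n$, with $\mathcal R_n(0)=q_n$. It sends the cube roots of unity to $F_n(e_n)$, for a triple $e_n\subset\partial\St$. Let $\mathcal R_n'$ be the Riemann map onto the corresponding side of $\Lambda_n'$ which sends them to $F_n'(e_n)$. Recenter both $F_n$ and $F_n'$ at the center of the ideal triangle $e_n$. Along a subsequence, the triples converge to three distinct points, and both boundary maps converge uniformly to Jordan curves. By Rad\'o's theorem \cite[Theorem 2.11]{Pom92}, $\mathcal R_n$ and $\mathcal R_n'$ converge uniformly on the closed disc. Hence the circle maps
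\[
(\mathcal R_n')^{-1}\circ F_n'\circ F_n^{-1}\circ\mathcal R_n
\]
converge uniformly.

In the plane case the limit is a M\"obius transformation. In the tube case it has a $K$-quasiconformal extension, by Lemma \ref{qc}. So the dilatation of $\Phi_n$ at $q_n$ is less than $1+\eps$ for large $n$. Since quasicircles are removable, $\Phi_n$ is $(1+\eps)$-quasiconformal on the sphere.
\end{proof}

\end{document}
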